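# Anomalous Dimensions for Arbitrary Spins from Sphere Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the contribution of a crossed-channel conformal block to the double-twist anomalous-dimension matrix when all four external operators carry spin. The result holds in every dimension $d\ge3$, for any exchanged tensor primary, any three-point structures and any twist. It is a finite sum of Wilson functions, with coefficients read off from matrix elements of the exchanged operator on the unit sphere. At leading twist, with external spins $J_i$ and exchanged spin $\ell'$, at most $\ell'+\min(J_1+J_2,J_3+J_4)+1$ functions occur. We give the coefficients in closed form for scalar exchange, and for elastic exchange of a conserved current or the stress tensor. As an application we prove a pattern conjectured by Sleight and Taronna, and diagonalise the twist-two mixing matrix of the large-$N$ sextic vector model.

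## 1 Introduction

Any two primaries of a unitary CFT in $d\ge3$ give rise to double-twist families whose twists become additive at large spin [2]. The Lorentzian inversion formula [3] computes the corrections at finite spin, one crossed-channel block at a time.

For external scalars this problem is well understood. Sleight and Taronna [1] expressed the result through Wilson functions, and related formulas appear in [4]. Li [5] reduced the lightcone limit of a spin-$\ell'$ block to $\ell'+1$ Gauss functions. Higher twists can be reached recursively [6].

Much less is known for spinning external operators. Reference [1] treats scalar exchange at leading twist, for spins $J_1$-$J_2$-$0$-$0$ and for $J$-$0$-$J$-$0$ with $J\le2$. Large-spin results exist for currents, stress tensors and fermions [7]. Weight-shifting operators [8] reduce any given configuration to finitely many scalar ones, and finite-spin results have been obtained in $d=3$ for fermions [9] and currents [10]. We are not aware of a formula valid for four arbitrary spins. The purpose of this note is to derive one.

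We use several known ideas: the shadow representation of partial waves [11], their interpretation as double-trace energy shifts [12], and the conformal frame $H_3\times S^{d-3}$ [13]. A description of leading-twist states on the hyperbolic disc was used for scalars in [14]. The new step is to refer the indices of the exchanged operator to a frame of Killing vectors. All dependence on spins then reduces to $sl(2)$ ladder algebra and one elementary integral.

### 1.1 Anomalous dimensions from collinear kernels

Write $x=(\xi,\eta,x_\perp)$, with $\eta=\bar\xi$, $r=|x_\perp|$ and $x^2=\xi\eta+r^2$. The conformal algebra contains two commuting copies of $sl(2)$, with generators $L_n$ and $T_n$. The vector fields of the first are

$$
\mathcal L_{-1}=\partial_\xi,\qquad \mathcal L_0=\xi\partial_\xi+\tfrac12r\partial_r,\qquad \mathcal L_1=\xi^2\partial_\xi+\xi r\partial_r-r^2\partial_\eta . \tag{1.1}
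$$

Those of the second, $\mathcal T_n$, follow from $\xi\leftrightarrow\eta$. Together they are the Killing vectors of $H_3$, with metric $(d\xi\, d\eta+dr^2)/r^2$.

A *collinear primary* $|i\rangle$ is a state annihilated by $L_1$, with $L_0=j_i$ and $T_0=t_i$. Every conformal multiplet decomposes into collinear multiplets, finitely many at each twist $2t$. For a symmetric traceless operator of twist $\tau_i$ and spin $J_i$, the lowest is its highest-weight component,

$$
j_i=\tfrac12\tau_i+J_i,\qquad t_i=\tfrac12\tau_i . \tag{1.2}
$$

Other components, descendants and other Lorentz representations supply further collinear primaries. Permutation signs for fermions are left implicit.

Two unit-normalised collinear primaries form one collinear primary $[12]_j$ for each $j\in j_1+j_2+\mathbb Z_{\ge0}$. If $t_1+t_2=t_3+t_4$, the anomalous part $\hat\gamma$ of the dilatation operator has matrix elements

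$$
\gamma(j)=\langle[43]_j|\hat\gamma|[12]_j\rangle .
$$

At fixed twist and $j$ these form a finite matrix. Its eigenvalues are the anomalous dimensions of all double-twist multiplets containing a collinear primary with those weights. In the case (1.2), $[12]_j$ is itself a conformal primary, of spin $\ell=j-t_1-t_2$.

We set $j_{ik}=j_i-j_k$, $\Gamma(x\pm y)=\Gamma(x+y)\Gamma(x-y)$, and

$$
a=j_3-j_2,\qquad \tilde a=j_4-j_1,\qquad p=-a-\tilde a\in\mathbb Z .
$$

Exchanging bras and kets if necessary, we take $p\ge0$.

The coefficient of $\frac12\log z$ in the four-point function at small $z$, projected on the states $|i\rangle$, is the kernel

$$
K(\bar z)=\langle4,3|e^{L_1^{(3)}}\hat\gamma\,e^{\bar zL_{-1}^{(2)}}|1,2\rangle=\sum_j\gamma(j)\sqrt{P_{12}P_{43}}\;\bar z^{-j_1-j_2}\,\mathsf k_j(\bar z). \tag{1.3}
$$

Here $\mathsf k_j=\bar z^j{}_2F_1(j-j_{12},j+j_{34};2j;\bar z)$, and the mean-field coefficients are

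$$
P_{12}=\frac{\Gamma(j\pm j_{12})\Gamma(j+j_1+j_2-1)}{\Gamma(2j_1)\Gamma(2j_2)\Gamma(2j-1)\Gamma(j-j_1-j_2+1)} .
$$

Suppose a term in $K$ equals $(1-\bar z)^{\sigma-j_2-j_3}$ times a function analytic at $\bar z=1$. The collinear inversion formula [3] assigns to it the contribution

$$
\begin{aligned}
\gamma(j)\sqrt{P_{12}P_{43}}={}&\frac{\sin\pi(j_2+j_3-\sigma)\,\sin\pi(j_1+j_4-\sigma)}{\pi^2}\,\frac{\Gamma(j\pm j_{12})\Gamma(j\pm j_{34})}{\Gamma(2j)\Gamma(2j-1)}\\
&\times\int_0^1d\bar z\;\bar z^{j_1+j_2-2}(1-\bar z)^{j_2+j_3-j_1-j_4}\,\mathsf k_j(\bar z)K(\bar z),
\end{aligned} \tag{1.4}
$$

with divergences at $\bar z=1$ defined by continuation in $\sigma$.

We evaluate (1.4) for a block in the channel $(23)(14)$, exchanging a tensor primary $\mathcal O'$ of dimension $\Delta'$. The other crossed channel follows from $3\leftrightarrow4$, with a sign $(-1)^{j-j_3-j_4}$. As in [1], we compute the part of the data that is analytic in spin, and do not discuss terms of finite support. We take $\Delta'$ generic and reach other values by continuity.

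### 1.2 Outline and summary of results

- In §2.1–2.3 we write $K$ as an integral over the unit sphere, evaluate it, and invert the result.
- In §2.4 we obtain the general formula (2.13). At subleading twist it gives the matrix in the collinear basis; we do not give a closed form for the change of basis to conformal primaries.
- In §2.5 we show that at leading twist all dependence on spins and tensor structures sits in one polynomial, of degree at most $\ell'+\min(J_1+J_2,J_3+J_4)$.
- In §3 we compute this polynomial for scalar, current and stress-tensor exchange, and compare with known results.
- In §4 we solve a mixing problem left open in [1].

The appendices contain the amputation of the exchanged leg and the derivation for conserved currents.

## 2 Sphere integrals and double-twist anomalous dimensions

### 2.1 The sphere integral

Let $G$ be the unit-normalised two-point function of $\mathcal O'$. The amputated operator $\widetilde{\mathcal O}'=G^{-1}\mathcal O'$ has dimension $d-\Delta'$. Appendix A computes it by a finite procedure. The partial wave

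$$
\int d^dx\;\langle\mathcal O_3\mathcal O_2\mathcal O'(x)\rangle\cdot\langle\mathcal O_4\mathcal O_1\widetilde{\mathcal O}'(x)\rangle \tag{2.1}
$$

equals the desired block, including its OPE coefficients, plus a shadow block [11]. The two are separated by their monodromy around $\bar z=1$. This projection is made at fixed $z$, so it commutes with extracting the coefficient of $\log z$.

To find that coefficient, rescale $x_{1,2}\to\lambda x_{1,2}$, so that $\frac12\log z\bar z$ becomes $\log\lambda+\dots$. Choose a shell $c\lambda<|x|<c'$ that separates $x_{1,2}$ from $x_{3,4}$. The regions inside and outside the shell give only powers of $\lambda$.

Within the shell, each three-point function expands in matrix elements $\langle\psi'|\mathcal O'(x)|\psi\rangle$, which are homogeneous in $x$. A product of total degree $-d$ gives $-\log\lambda$ times its integral over the unit sphere. All other products give powers. Hence

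$$
K^{\rm CPW}(\bar z)=-\int_{S^{d-1}}d\Omega\;\langle3|e^{L_1}\mathcal O'(x)e^{\bar zL_{-1}}|2\rangle\cdot\langle4|\widetilde{\mathcal O}'(x)|1\rangle , \tag{2.2}
$$

as a power series in $\bar z$. Terms of the wrong degree drop out of (2.2) by rotation invariance in the $(\xi,\eta)$ plane, because $t_1+t_2=t_3+t_4$.

Now refer the indices of $\mathcal O'$ to the vectors $v_n=\mathcal T_n/r$ and to unit vectors along $S^{d-3}$. The only non-zero products among the $v_n$ are the constants

$$
v_0\cdot v_0=\tfrac14,\qquad v_1\cdot v_{-1}=-\tfrac12 .
$$

Since $[\mathcal L_m,\mathcal T_n]=0$, every component of $r^{\Delta'}\mathcal O'$ in this frame transforms as a scalar function under the $L_n$. We define the *densities*

$$
f=r^{\Delta'}\langle3|\mathcal O'(x)|2\rangle,\qquad \tilde f=r^{d-\Delta'}\langle4|\widetilde{\mathcal O}'(x)|1\rangle .
$$

A component of $f$ whose frame labels add up to $n$ has $\mathcal L_0=a$ and $\mathcal T_0=q=t_3-t_2+n$. It is contracted with a component of $\tilde f$ that has $\mathcal L_0=\tilde a$ and $\mathcal T_0=-q$.

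Put $w=r^2/x^2$. Let $\xi^{[m]}$ denote $\xi^m$ for $m\ge0$ and $\eta^{-m}$ for $m<0$. Functions with weights $(a,q)$ are

$$
e^{a,q}_\sigma=\Gamma\big(\sigma+\max(a,q)\big)\,\Gamma\big(\sigma-\min(a,q)\big)\;\xi^{[a-q]}\,(x^2)^{\min(a,q)}\,w^\sigma . \tag{2.3}
$$

The external states lie in finite-dimensional representations of the rotation group, so the Cartesian matrix elements are polynomials on the sphere. The frame is polynomial in $\xi,\eta,r^{\pm1}$. The expansions

$$
f=\sum_{q,\sigma}f_{q\sigma}\,e^{a,q}_\sigma,\qquad \tilde f=\sum_{q,\tilde\sigma}\tilde f_{q\tilde\sigma}\,e^{\tilde a,-q}_{\tilde\sigma} \tag{2.4}
$$

are therefore finite, with $2\sigma\in\Delta'+\mathbb Z$ and $2\tilde\sigma\in d-\Delta'+\mathbb Z$. The coefficients are tensor-valued functions on $S^{d-3}$. We write $\langle\,,\rangle$ for their contraction, integrated over $S^{d-3}$.

The measure on the sphere is $d\Omega=r^{d-4}d^2\xi\,d\Omega_{d-3}$. Introduce the pairing

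$$
(f,f')=\frac1\pi\int_{|\xi|<1}\frac{d^2\xi}{(1-|\xi|^2)^2}\,ff'\Big|_{x^2=1},
$$

and write $f[\bar z]$ for the density with $e^{L_1}$ and $e^{\bar zL_{-1}}$ inserted. Then

$$
K^{\rm CPW}=-\pi\sum_{q,\sigma,\tilde\sigma}\langle f_{q\sigma},\tilde f_{q\tilde\sigma}\rangle\,I_q(\sigma,\tilde\sigma),\qquad I_q=\big(e^{a,q}_\sigma[\bar z],\,e^{\tilde a,-q}_{\tilde\sigma}\big). \tag{2.5}
$$

Individual terms can diverge at $r=0$, although (2.2) does not. We therefore multiply $\tilde f$ by $w^\epsilon$ before expanding it, and work at large $\mathrm{Re}\,\epsilon$. The regulated integral (2.2) is holomorphic down to $\epsilon=0$.

### 2.2 Evaluating the sphere integral

Let $C=\mathcal T_0^2-\mathcal T_0-\mathcal T_1\mathcal T_{-1}$, which on functions equals the Casimir of the $\mathcal L_n$. Differentiating (2.3), with the help of $\mathcal T_1x^2=\eta x^2$, gives

$$
\mathcal T_1e^{a,q}_\sigma=e^{a,q+1}_\sigma\quad(q\ge a),\qquad -\mathcal T_{-1}e^{a,q}_\sigma=e^{a,q-1}_\sigma\quad(q\le a), \tag{2.6}
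$$

and $(\sigma(\sigma-1)-C)\,e^{a,q}_\sigma=e^{a,q}_{\sigma+1}$. It suffices to check the last relation at $q=a$, since $C$ commutes with $\mathcal T_{\pm1}$. Iterating it,

$$
e^{a,q}_{\sigma+k}=[\sigma]_k\,e^{a,q}_\sigma,\qquad [\sigma]_k\equiv\prod_{i=0}^{k-1}\big((\sigma+i)(\sigma+i-1)-C\big). \tag{2.7}
$$

The operators $\mathcal T_{\pm1}$ commute with $f\mapsto f[\bar z]$, which is built from the $\mathcal L_n$. They are also antisymmetric in the pairing. Indeed, the pairing is the integral of a dilatation-invariant function over $H_3$ modulo dilatations, Killing fields are divergence-free, and the regulator removes boundary terms. In particular $C$ is symmetric.

We use this to reduce every $I_q$ to $I_a$. On functions of weight $q$,

$$
\mathcal T_1\mathcal T_{-1}=q(q-1)-C,\qquad \mathcal T_{-1}\mathcal T_1=q(q+1)-C .
$$

There are three cases.

- If $a\le q\le-\tilde a$, write the first factor of $I_q$ as $\mathcal T_1^{q-a}e^{a,a}_\sigma$. Moving the ladder operators across gives $(-1)^{q-a}I_a$.
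- If $q<a$, the two factors are $(-\mathcal T_{-1})^{a-q}e^{a,a}_\sigma$ and $\mathcal T_1^{a-q}e^{\tilde a,-a}_{\tilde\sigma}$. Integration by parts produces $\mathcal T_1^{a-q}\mathcal T_{-1}^{a-q}=[1+q]_{a-q}$.
- If $q>-\tilde a$, the same step produces $\mathcal T_{-1}^{q+\tilde a}\mathcal T_1^{q+\tilde a}=[1-q]_{q+\tilde a}$, acting on $I_{-\tilde a}$.

Thus $I_q=\theta_q\,[s_q]_{m_q}I_a$, where $C$ acts on the label $\sigma$ through (2.7) and

$$
\begin{array}{c|ccc}
 &\theta_q&m_q&s_q\\ \hline
q<a&1&a-q&1+q\\
a\le q\le-\tilde a&(-1)^{q-a}&0&\text{irrelevant}\\
q>-\tilde a&(-1)^p&q+\tilde a&1-q
\end{array} \tag{2.8}
$$

It remains to compute $I_a$. The flow of $\mathcal L_1$ for unit time divides each of $\xi$, $r$ and $x^2$ by $1-\xi$. Also

$$
e^{L_1}e^{\bar zL_{-1}}|2\rangle=(1-\bar z)^{-2j_2}e^{\frac{\bar z}{1-\bar z}L_{-1}}|2\rangle,\qquad \langle3|L_{-1}=0 .
$$

Combining these facts,

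$$
e^{a,a}_\sigma[\bar z]=\Gamma(\sigma\pm a)\,(1-\bar z)^{\sigma-j_2-j_3}\,r^{2\sigma}(1-\xi)^{-\sigma-a}(x^2-\bar z\eta)^{a-\sigma}.
$$

On the sphere, the other factor is $\Gamma(\tilde\sigma-a)\Gamma(\tilde\sigma-\tilde a)\,\eta^pr^{2\tilde\sigma}$. Expand both binomials and use

$$
\frac1\pi\int d^2\xi\,|\xi|^{2m}(1-|\xi|^2)^{c-2}=\frac{m!\,\Gamma(c-1)}{\Gamma(m+c)} .
$$

The result is

$$
\begin{aligned}
I_a={}&\frac{\Gamma(\sigma+\tilde\sigma-1)\Gamma(\sigma-a)\Gamma(\sigma-\tilde a)\Gamma(\tilde\sigma-a)\Gamma(\tilde\sigma-\tilde a)}{\Gamma(\sigma+\tilde\sigma+p)}\\
&\times(1-\bar z)^{\sigma-j_2-j_3}\,{}_2F_1(\sigma-a,\sigma-\tilde a;\sigma+\tilde\sigma+p;\bar z).
\end{aligned}
$$

Gauss's connection formula at $\bar z=1$ splits this as $I_a=B_{\sigma,\tilde\sigma}\Phi_{\sigma,\tilde\sigma}+(\sigma\leftrightarrow\tilde\sigma)$, where

$$
\begin{aligned}
B_{\sigma,\tilde\sigma}&=\Gamma(\sigma+\tilde\sigma-1)\Gamma(\tilde\sigma-\sigma)\Gamma(\sigma-a)\Gamma(\sigma-\tilde a),\\
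\Phi_{\sigma,\tilde\sigma}&=(1-\bar z)^{\sigma-j_2-j_3}\,{}_2F_1(\sigma-a,\sigma-\tilde a;\sigma-\tilde\sigma+1;1-\bar z).
\end{aligned} \tag{2.9}
$$

The second term has the monodromy of the shadow block, and we discard it.

### 2.3 Inversion and Wilson functions

Let $\mathcal W_{\sigma,\tilde\sigma}(j)$ be the value of $\gamma(j)$ that (1.4) assigns to $K=\Phi_{\sigma,\tilde\sigma}$. With $y=(1-\bar z)/\bar z$, Pfaff's transformation and the Barnes representation give

$$
\Phi_{\sigma,\tilde\sigma}=\frac{\Gamma(\sigma-\tilde\sigma+1)}{\Gamma(\sigma-a)\Gamma(1-\tilde\sigma+\tilde a)}\int\frac{ds}{2\pi i}\,\frac{\Gamma(\sigma-s)\Gamma(s-a)\Gamma(s+1+\tilde a-\sigma-\tilde\sigma)}{\Gamma(s+1-\tilde\sigma)}\;\bar z^{-2j_2}y^{s-j_2-j_3}.
$$

For $K=\bar z^{-2j_2}y^{s-j_2-j_3}$, the integral in (1.4) is the Mellin transform of a Gauss function in $1/y$. It equals

$$
\frac{\Gamma(2j)\,\Gamma(s+1-j_2-j_3)\Gamma(s+1-j_1-j_4)\Gamma(j+j_1+j_3-1-s)}{\Gamma(j+j_{12})\Gamma(j+j_{34})\Gamma(j+1+s-j_1-j_3)} .
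$$

After the shift $s\to s+\sigma$, the remaining integral is of the form treated in §6.3 of Bailey [15]:

$$
\begin{aligned}
&\int\frac{ds}{2\pi i}\frac{\Gamma(-s)\Gamma(1+\alpha-\beta_1-\beta_2-\beta_3-s)\Gamma(1+\alpha-\beta_4-\beta_5+s)\prod_{i\le3}\Gamma(\beta_i+s)}{\Gamma(1+\alpha-\beta_4+s)\Gamma(1+\alpha-\beta_5+s)}\\
&\qquad=\Gamma(1+\alpha-\beta_4-\beta_5)\prod_{i\le3}\Gamma(\beta_i)\prod_{i<k\le3}\Gamma(1+\alpha-\beta_i-\beta_k)\;\Psi(\alpha;\beta).
\end{aligned}
$$

Here $\Psi$ is the very-well-poised series

$$
\Psi(\alpha;\beta)=\frac{\Gamma(1+\alpha)}{\prod_i\Gamma(1+\alpha-\beta_i)}\;{}_7F_6\!\left(\begin{matrix}\alpha,\,1+\frac\alpha2,\,\beta_1,\dots,\beta_5\\ \frac\alpha2,\,1+\alpha-\beta_1,\dots,1+\alpha-\beta_5\end{matrix};1\right),
$$

which is the Wilson function up to normalisation [1,15]. In our case

$$
\begin{gathered}
\alpha=j+2\sigma-j_3-j_4,\\
\beta=(\sigma+1-j_2-j_3,\;\;\sigma+1-j_1-j_4,\;\;\sigma-a,\;\;\sigma-\tilde a,\;\;j+\sigma+\tilde\sigma-j_3-j_4).
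\end{gathered}
$$

The sines in (1.4) turn $\Gamma(\beta_1)\Gamma(\beta_2)$ into inverse Gamma functions, and we find

$$
\mathcal W_{\sigma,\tilde\sigma}(j)=\frac{\Gamma(j\pm j_{12})\Gamma(j\pm j_{34})\Gamma(j+j_1+j_2-1)\,\Gamma(\sigma-\tilde\sigma+1)}{\Gamma(2j-1)\sqrt{P_{12}P_{43}}\;\Gamma(j_2+j_3-\sigma)\Gamma(j_1+j_4-\sigma)}\;\Psi(\alpha;\beta). \tag{2.10}
$$

The integral (1.4) converges at $\bar z=0$ if $j+j_1+j_2>1$ and $j+j_3+j_4>\sigma+\tilde\sigma$. The second condition also makes the series converge.

If $\tilde a=0$ and $\tilde\sigma=1$, then $\Phi$ is a pure power and $\mathcal W_{\sigma,1}$ reduces to

$$
\mathcal S_\sigma(j)=\frac{\Gamma(j-j_{12})\Gamma(j-j_{34})\Gamma(j+j_1+j_3-1-\sigma)}{\Gamma(2j-1)\sqrt{P_{12}P_{43}}\;\Gamma(j+1+\sigma-j_1-j_3)\Gamma(j_2+j_3-\sigma)\Gamma(j_1+j_4-\sigma)} . \tag{2.11}
$$

In general the pole at $s=\sigma$ controls large spin, so that

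$$
\mathcal W_{\sigma,\tilde\sigma}(j)\sim\frac{\sqrt{\prod_i\Gamma(2j_i)}}{\Gamma(j_2+j_3-\sigma)\Gamma(j_1+j_4-\sigma)}\,j^{-2\sigma}. \tag{2.12}
$$

### 2.4 Arbitrary spins and twists

Writing $C=h(h-1)$, we have $[\sigma]_k=(\sigma-h)_k(\sigma+h-1)_k$. The Pfaff–Saalschütz sum then reads

$$
[s]_m=\sum_{k=0}^m\binom mk(s-\sigma)_{m-k}(s+\sigma+k-1)_{m-k}\,[\sigma]_k .
$$

Combining it with (2.5) and (2.7)–(2.10) gives our main result:

$$
\boxed{\begin{aligned}
\gamma(j)=-\pi\sum_{q,\sigma,\tilde\sigma}&\theta_q\,\langle f_{q\sigma},\tilde f_{q\tilde\sigma}\rangle\sum_{k=0}^{m_q}\binom{m_q}{k}(s_q-\sigma)_{m_q-k}\,(s_q+\sigma+k-1)_{m_q-k}\\
&\times B_{\sigma+k,\tilde\sigma}\;\mathcal W_{\sigma+k,\tilde\sigma}(j).
\end{aligned}} \tag{2.13}
$$

All sums are finite. Neither their ranges nor their coefficients depend on $j$.

We still have to remove the regulator. The averaged integrand of (2.2) is even in $r$, so only $\sigma+\tilde\sigma\in\frac d2+\mathbb Z$ contributes. For odd $d$ we can therefore set $\epsilon=0$ term by term.

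For even $d$, the factor $\Gamma(\sigma+\tilde\sigma-1)$ can have poles. By (2.7) and the symmetry of $C$, all terms in one class of $\sigma$ modulo integers can be rewritten with a single value of $\tilde\sigma$. They then have distinct leading powers of $1-\bar z$ and are linearly independent. Their sum is regular at $\epsilon=0$, so each coefficient is regular too. The limit is again a finite sum of Wilson functions.

### 2.5 Leading twist

Take the states (1.2), with $O(d)$-covariant three-point functions, and let $\mathcal O'$ have $\ell'$ indices. Now $p=J_1+J_2-J_3-J_4$. From here on we fix

$$
\sigma=\tfrac12(\Delta'-\ell'),\qquad \tilde\sigma=\tfrac12(d-\Delta'-\ell').
$$

Up to normalisation, the polarisations of $|2\rangle$ and $\langle3|$ are $\zeta_2=2\partial_\xi$ and $\zeta_3=2\partial_\eta$. On the unit sphere $\zeta_2\cdot x=\eta$, $\zeta_3\cdot x=\xi$ and $\zeta_2\cdot\zeta_3=2$. The remaining contractions are

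$$
\begin{array}{c|ccc}
 &rv_{-1}&rv_0&rv_1\\ \hline
x&\xi/2&1/2&\eta/2\\
\zeta_2&1&\eta&\eta^2\\
\zeta_3&0&0&-r^2
\end{array}
$$

This table converts any tensor structure into the form (2.4). It also shows that each component of $r^{-2\sigma}f$ is a polynomial in $\xi,\eta,r^2$. Its degree is at most $J_2+J_3+\ell'$, where $\xi$, $\eta$ and $r$ each count as one. By (2.7),

$$
f=\sum_qF_q(C)\,e^{a,q}_\sigma,\qquad \tilde f=\sum_q\tilde F_q(C)\,e^{\tilde a,-q}_{\tilde\sigma},
$$

with polynomials obeying

$$
2\deg F_q\le J_2+J_3+\ell'-|a-q|,\qquad 2\deg\tilde F_q\le J_1+J_4+\ell'-|\tilde a+q| .
$$

Since $C$ is symmetric, all of them can be moved onto the first factor of the pairing, where they combine into

$$
R(C)=\sum_q\theta_q\,[s_q]_{m_q}\langle F_q(C),\tilde F_q(C)\rangle . \tag{2.14}
$$

From (2.8) we have $|a-q|+|\tilde a+q|=p+2m_q$, and therefore $\deg R\le\ell'+J_3+J_4$.

Expand $R=\sum_kR_k[\sigma]_k$. Newton's interpolation formula gives

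$$
R_k=\sum_{i=0}^k\frac{(-1)^i(2\sigma+2i-1)}{i!\,(k-i)!\,(2\sigma+i-1)_{k+1}}\,R\big((\sigma+i)(\sigma+i-1)\big), \tag{2.15}
$$

and (2.13) becomes

$$
\boxed{\gamma=-\pi\sum_{k=0}^{\ell'+\min(J_1+J_2,\,J_3+J_4)}R_k\,B_{\sigma+k,\tilde\sigma}\,\mathcal W_{\sigma+k,\tilde\sigma}(j).} \tag{2.16}
$$

Every term converges for $\ell+\tau_1+\tau_2>d/2$. By (2.12), the first $\ell'+\min(J_1+J_2,J_3+J_4)+1$ orders of the large-spin expansion already determine the whole function of $\ell$.

## 3 Explicit exchanges

### 3.1 Exchanged scalar operators

For $\ell'=0$ only $q=\frac12(\tau_3-\tau_2)$ occurs. The most general three-point function has $\min(J_2,J_3)+1$ OPE coefficients $\lambda_k$, which we define on the unit sphere by

$$
\langle3|\mathcal O'(x)|2\rangle=\xi^{[J_3-J_2]}\sum_{k=0}^{\min(J_2,J_3)}\lambda_k\,r^{2k}.
$$

The associated polynomial is

$$
F_{32}(C)=\sum_k\frac{\lambda_k\,[\sigma]_k}{\Gamma\big(\sigma+k+\max(a,q)\big)\,\Gamma\big(\sigma+k-\min(a,q)\big)} . \tag{3.1}
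$$

Define $F_{41}$ in the same way from $\langle4|\mathcal O'|1\rangle$, with $(a,q)\to(\tilde a,-q)$.

Amputation commutes with $\mathcal T_{\pm1}$ and $C$. By (A.3) it leaves $F_{41}$ unchanged, apart from a factor $\Gamma(\Delta')/[\pi^{d/2}\Gamma(\frac d2-\Delta')]$. Including the volume of $S^{d-3}$, we obtain for all four spins and all structures

$$
\boxed{\begin{gathered}
\gamma=-2\Gamma(\Delta')\sum_k(-1)^kR_k\,\frac{(\frac d2-1)_k\,\Gamma(\sigma+k-a)\Gamma(\sigma+k-\tilde a)}{(\Delta'-\frac d2+1)_k}\;\mathcal W_{\sigma+k,\tilde\sigma}(j),\\
\sum_kR_k[\sigma]_k=\theta_q\,[s_q]_{m_q}\,F_{32}(C)\,F_{41}(C).
\end{gathered}} \tag{3.2}
$$

### 3.2 Exchanged conserved currents

Now take $4=1$ and $3=2$, with arbitrary spins $J_1$ and $J_2$. Let $\mathcal O'$ be a conserved current ($\ell'=1$) or the stress tensor ($\ell'=2$), so that $\sigma=\frac d2-1$. Write $e=e^{0,0}_\sigma$.

The density $r^{\Delta'}\langle i|\mathcal O'|i\rangle$ of each particle defines polynomials $E_i$, $M_i$ and $Q_i$ in $C$. For the current they are given by

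$$
f_1=\mathcal T_1E\,e,\qquad f_0=(\sigma E+[\sigma]_1M)\,e . \tag{3.3}
$$

For the stress tensor,

$$
\begin{gathered}
f_{11}=\mathcal T_1^2E\,e,\qquad f_{10}=\mathcal T_1\big((\sigma+1)E+[\sigma]_1M\big)e,\\
2f_{00}+f_{1,-1}=\Big((\sigma+1)\big(3\sigma-\tfrac1\sigma[\sigma]_1\big)E+4(\sigma+1)[\sigma]_1M+[\sigma]_2Q\Big)e .
\end{gathered} \tag{3.4}
$$

Appendix B shows that every conserved $O(d)$-covariant structure has this form, and that

$$
\boxed{\gamma=-2^{\ell'+1}\Gamma(d-2+2\ell')\sum_k(-1)^kR_k\,\Gamma(\sigma+k)^2\,\mathcal S_{\sigma+k}(j),} \tag{3.5}
$$

where

$$
\sum_kR_k[\sigma]_k=\begin{cases}E_1E_2-[\sigma]_1M_1M_2,&\ell'=1,\\[6pt] E_1E_2-\dfrac{2(d-2)}{d-1}[\sigma]_1M_1M_2+\dfrac{(d-2)^2}{4(d-1)(d-3)}[\sigma]_2Q_1Q_2,&\ell'=2.\end{cases} \tag{3.6}
$$

In $d=3$ one has $Q=0$ and the last term is absent. With $n=\ell-J_1-J_2$, equation (2.11) becomes

$$
\mathcal S_s=\frac{\Gamma(2j_1)\Gamma(2j_2)}{\Gamma(2j_1-s)\Gamma(2j_2-s)}\,\frac{n!\;\Gamma(n+2j_1+2j_2-1-s)}{\Gamma(n+1+s)\Gamma(n+2j_1+2j_2-1)} .
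$$

The leading-twist binding energy due to photon or graviton exchange in AdS is thus a finite sum of ratios of Gamma functions, for any spins and multipole moments.

### 3.3 Comparison with known results

**Scalar external operators.** Equation (2.16) has $\ell'+1$ terms, in agreement with the count of [5]. For conserved exchange, $M=Q=0$ and $E=\lambda/[2^{\ell'}\Gamma(\sigma)\Gamma(\sigma+\ell')]$, where $\lambda$ is the OPE coefficient. Equation (3.5) then has the spin dependence found in [1] and the large-spin coefficient of [2].

**Spins $J_1$-$J_2$-$0$-$0$.** The polynomial in (3.2) is a constant, so there is a single Wilson function, as in [1]. For $J_2=0$, its limit (2.12) reproduces the large-spin formula of [1], up to a factor $2^{-J_1/2}$ from the normalisation of polarisations.

**Subleading twist.** Take scalar external operators and stress-tensor exchange in $d=4$. Replace $|2\rangle$ by $T_{-1}|2\rangle$, and likewise for $\langle3|$. This multiplies the density by $\Delta_2+C+\Lambda$, with $\Lambda$ as in appendix B, so $E_2$ is multiplied by $\Delta_2+6+C$. The kernel becomes proportional to $y(\Delta_2+6+y)$ in place of $y$.

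On the other hand, the logarithmic term of the explicit block [16], including the crossing prefactor, is proportional to

$$
\frac{y\,(1+4z+z^2)}{(1-z)^{\Delta_2+1}(1-z/\bar z)}=y+z\,y(\Delta_2+6+y)+O(z^2).
$$

The two computations agree.

## 4 Application: mixing with slightly broken higher-spin symmetry

Consider the $O(N)$ vector model in $d=3$ at large $N$, with a sextic coupling. Its single-trace primaries $\mathcal O_J$, with $J=0,2,4,\dots$, all have twist one. Write $\mathcal O=\mathcal O_0$.

At leading order the coupling changes only one OPE coefficient [17,18],

$$
c_{\mathcal{OOO}}=c+\delta c,\qquad c=\sqrt{8/N}.
$$

The operators $[\mathcal O\mathcal O_J]_\ell$ are degenerate and mix at order $1/N$ [18]. Reference [1] found that the diagonal contribution of $\mathcal O$ exchange is the same for $J=1$ and $J=2$. It conjectured that the dependence on $J$ drops out in general, and that the dependence on $\ell$ factors out of the mixing matrix. We now prove this.

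The highest-weight state of $\mathcal O_J$ consists of two free partons:

$$
|\mathcal O_J\rangle=J!\,(\tfrac12)_J\sqrt{\frac{\nu_J}{(2J)!}}\;\sum_{m=0}^J\frac{(-1)^m\,L_{-1}^m|\phi\rangle\otimes L_{-1}^{J-m}|\phi\rangle}{m!\,(J-m)!\,(\frac12)_m(\frac12)_{J-m}},\qquad \nu_J=2-\delta_{J0}.
$$

The operator $\mathcal O$ acts on one parton at a time. On the unit sphere, $\langle0|\phi(x)L_{-1}^m|\phi\rangle=(\frac12)_m\eta^m$. For $J\ge J'$, the free-theory matrix element is therefore

$$
\langle\mathcal O_{J'}|\mathcal O|\mathcal O_J\rangle=c\,(\tfrac12)_J(\tfrac12)_{J'}\sqrt{\frac{\nu_J\nu_{J'}}{(2J)!(2J')!}}\;\xi^{J'}\eta^J\,{}_2F_1\big(-J',-J;\tfrac12;\tfrac1{\xi\eta}\big).
$$

Re-expanding in $r^2=1-\xi\eta$ gives

$$
\lambda_k=c\,(\tfrac12)_{J+J'}\sqrt{\frac{\nu_J\nu_{J'}}{(2J)!(2J')!}}\;\frac{(-J')_k(\frac12-J')_k}{k!\,(\frac12-J-J')_k}. \tag{4.1}
$$

Apply (3.2) with $1=4=\mathcal O$, $2=\mathcal O_J$ and $3=\mathcal O_{J'}$. Here $\sigma=\frac12$, $\tilde\sigma=1$, $\tilde a=q=0$ and $j=\ell+1$. Using (2.11),

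$$
\begin{aligned}
\gamma&=-\frac{2c_{\mathcal{OOO}}}{\pi}\sum_k(-1)^k\lambda_k\,\mathcal S_{k+1/2}\\
&=-\frac{2c\,c_{\mathcal{OOO}}\sqrt{\nu_J\nu_{J'}}}{\pi^2}\,\frac{(\ell-J')!\,\Gamma(\ell+J'+\frac12)}{(\ell+J')!\,\Gamma(\ell-J'+\frac32)}\;{}_3F_2\!\left(\begin{matrix}-J',\,\frac12-J',\,\frac12\\ \ell-J'+\frac32,\,\frac12-\ell-J'\end{matrix};1\right).
\end{aligned}
$$

The series is balanced. By the Pfaff–Saalschütz theorem it equals

$$
\frac{(\ell+1)_{J'}(\ell-J'+1)_{J'}}{(\ell-J'+\frac32)_{J'}(\ell+\frac12)_{J'}} .
$$

Almost everything cancels, leaving

$$
\gamma=-\frac4{\pi^2}\,\frac{c\,c_{\mathcal{OOO}}\sqrt{\nu_J\nu_{J'}}}{2\ell+1}. \tag{4.2}
$$

This proves the conjectured pattern, including the off-diagonal entries.

The free theory has no anomalous dimensions. The analytic part of the full mixing matrix is therefore the change in (4.2) caused by $\delta c$, because no other crossed-channel exchange depends on it. Two adjustments are needed:

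- An entry between $[\mathcal{OO}]_\ell$ and $[\mathcal O\mathcal O_J]_\ell$ with $J>0$ acquires a factor $\sqrt2$ from Bose symmetry.
- In the entry $J=J'=0$, both vertices are deformed.

The matrix is

$$
\boxed{\gamma_{JJ'}(\ell)=-\frac4{\pi^2}\,\frac{2c\,\delta c+\delta c^2\,\delta_{J0}\delta_{J'0}}{2\ell+1}.} \tag{4.3}
$$

It has rank at most two. For odd $\ell$ we have $J=2,4,\dots,\ell-1$, and the only non-zero eigenvalue is

$$
\gamma=-\frac{4c\,\delta c}{\pi^2}\,\frac{\ell-1}{2\ell+1}.
$$

For even $\ell$ we have $J=0,2,\dots,\ell$, and the two non-zero eigenvalues are

$$
\gamma_\pm=-\frac{2\,\delta c}{\pi^2(2\ell+1)}\Big[(\ell+2)c+\delta c\pm\sqrt{\big((\ell+2)c+\delta c\big)^2-4\ell\,c\,\delta c}\,\Big].
$$

These expressions apply at the spins where the inversion formula holds. A similar low-rank pattern was observed in the tricritical Ising model [19].

Our diagonal entries for $J>0$ are twice the value printed in [1], so we check the normalisation independently. Perturb the action by $\frac{g_6}{3!}\int\mathcal O^3$. To first order, the star-triangle integral gives $\delta c=-\pi^3g_6$. The operator $\phi\,\mathcal O$ acquires the anomalous dimension

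$$
4\pi g_6\langle\phi|\mathcal O|\phi\rangle=2\pi g_6c=-\frac{2c\,\delta c}{\pi^2}.
$$

At large $\ell$ one eigenvalue of (4.3) tends to exactly this number. This is what twist additivity requires for the family formed from $\phi\,\mathcal O$ and a distant $\phi$.

## A Amputating the exchanged leg

Each Cartesian component of $\langle4|\mathcal O'(x)|1\rangle$ is a finite sum of terms $Y_L(x)|x|^{-\beta-L}$, with $Y_L$ a harmonic polynomial of degree $L$. Their Fourier transforms are

$$
\int d^dx\,e^{-i\mathbf p\cdot x}\frac{Y_L(x)}{|x|^{\beta+L}}=(-i)^L\pi^{d/2}2^{d-\beta}\,\frac{\Gamma(\frac{d-\beta+L}2)}{\Gamma(\frac{\beta+L}2)}\,\frac{Y_L(\mathbf p)}{|\mathbf p|^{d-\beta+L}} . \tag{A.1}
$$

The same formula gives $G(\mathbf p)$ for any tensor representation. It acts as a number on each irreducible component under the group $SO(d-1)$ that fixes $\mathbf p$. To amputate, one transforms, divides by these numbers, and transforms back.

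For symmetric traceless tensors [20],

$$
G(\mathbf p)=g\Big(\frac{|\mathbf p|}2\Big)^{2\Delta'-d}\frac{\Delta'-1}{\Delta'+\ell'-1}\sum_{s=0}^{\ell'}\frac{(d+s-\Delta'-1)_{\ell'-s}}{(\Delta'+s-1)_{\ell'-s}}\,\Pi_s,\qquad g=\frac{\pi^{d/2}\Gamma(\frac d2-\Delta')}{\Gamma(\Delta')}, \tag{A.2}
$$

where $\Pi_s$ projects on $SO(d-1)$ spin $s$.

We need two consequences. For $\ell'=0$, the case $L=0$ shows that amputation acts on densities by

$$
e^{a,a}_\sigma\longmapsto g^{-1}e^{a,a}_{\tilde\sigma}. \tag{A.3}
$$

For general $\ell'$, let $\mathsf s$ be the density of the tensor

$$
2^{\ell'}\Gamma(\sigma)\Gamma(\sigma+\ell')\,\frac{x^{\mu_1}\cdots x^{\mu_{\ell'}}-\text{traces}}{|x|^{\Delta'+\ell'}},
$$

and let $\tilde{\mathsf s}$ be the same with $\Delta'\to d-\Delta'$. This tensor has $L=\ell'$ and $s=0$. Hence

$$
\mathsf s\longmapsto g^{-1}\frac{(\Delta')_{\ell'}\,(\tilde\sigma)_{\ell'}}{(d-\Delta'-1)_{\ell'}\,(\sigma)_{\ell'}}\;\tilde{\mathsf s}. \tag{A.4}
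$$

## B Conserved currents

On frame components, $T_n$ acts as $\mathcal T_n+S_n$, where $(S_nf)_m=(n-m)f_{m+n}$ on each index. Its Casimir is $C+\Lambda$, with

$$
\Lambda=S^2+2\mathcal T_0S_0-\mathcal T_1S_{-1}-\mathcal T_{-1}S_1 .
$$

Here $S^2$ equals $2$ on vectors, $6$ on traceless $H_3$ tensors, and $0$ on the trace. Both $C$ and $\Lambda$ are built from conformal generators. They therefore commute with amputation and preserve smoothness and conservation. They also commute with each other and are symmetric in the pairing.

**Solving conservation.** The conservation law is Weyl invariant, and $\nabla_{\mathcal T_m}\mathcal T_n=\frac12[\mathcal T_m,\mathcal T_n]$ on $H_3$. For $O(d-2)$-invariant densities it reads

$$
2\mathcal T_0f_{0\cdots}=\mathcal T_1f_{-1\cdots}+\mathcal T_{-1}f_{1\cdots}.
$$

For a vector, the solution is $f_{\pm1}=\pm\mathcal T_{\pm1}Xe$ and $f_0=Ye$, with $X$ and $Y$ polynomials in $C$. In this notation

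$$
\Lambda(X,Y)=(2Y,\;2CX+2Y),\qquad \mathsf s=(1,\sigma).
$$

For a tensor, the solution is

$$
f_{\pm1,\pm1}=\mathcal T_{\pm1}^2Xe,\qquad f_{\pm1,0}=\pm\mathcal T_{\pm1}Ye,\qquad f_{1,-1}=\big(2Y+(C-2)X\big)e .
$$

Tracelessness fixes the components along $S^{d-3}$. Writing $2f_{00}+f_{1,-1}=Ue$, we have

$$
\begin{gathered}
\Lambda(X,Y,U)=\big(4Y-2X,\;\;(C-2)X+4Y+U,\;\;12CY+6U\big),\\
\mathsf s=\Big(1,\;\sigma+1,\;(\sigma+1)\big(3\sigma-\tfrac1\sigma[\sigma]_1\big)\Big).
\end{gathered}
$$

**A basis.** For the vector, define

$$
\mathsf m=(0,[\sigma]_1)=-\tfrac12(\Lambda-2\sigma)\mathsf s .
$$

For the tensor, define

$$
\begin{aligned}
\mathsf m&=[\sigma]_1\,(0,1,4\sigma+4)=-\tfrac{\sigma}{2\sigma+1}(\Lambda-4\sigma-2)\mathsf s,\\
\mathsf q&=(0,0,[\sigma]_2)=-\tfrac{\sigma}{4(2\sigma-1)}\big((\Lambda-4)\mathsf m-4[\sigma]_1\mathsf s\big).
\end{aligned} \tag{B.1}
$$

Equations (3.3) and (3.4) state that $f=E\mathsf s+M\mathsf m+Q\mathsf q$, without the last term for the vector. We must check that $M$ and $Q$ are polynomials.

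After subtracting $E\mathsf s$, the component $f_{-1\cdots-1}$ vanishes. Since $rv_0=\eta\partial_\eta+\frac12r\partial_r$, smoothness at $r=0$ forces the next component to be $O(w^{\sigma+1})$. Its polynomial is therefore divisible by $[\sigma]_1$.

After also subtracting $M\mathsf m$, the $H_3$ part of the tensor is proportional to $r^{-\Delta'}f_{00}\,v_0\otimes v_0$. This is smooth only if $f_{00}=O(w^{\sigma+2})$, which gives divisibility by $[\sigma]_2$. In $d=3$, the tensors $\mathsf s$ and $\mathsf m$ are already traceless on $H_3$, so $Q=0$.

Thus each density equals $\mathcal P_i(C,\Lambda)\,\mathsf s$ for a polynomial $\mathcal P_i$.

**The pairing.** The kernel depends on the external operators only through their densities and weights. We may therefore approach $\Delta'=d-2+\ell'$ along the densities $\mathcal P_i\mathsf s$, keeping $d$ generic until the end. Both divergences vanish linearly in this limit, so the null descendants decouple.

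In the limit, $\tilde\sigma=1-\ell'$ and the factor in (A.4) tends to $(\Delta')_{\ell'}/[2g\,(\sigma)_{\ell'}]$. Moreover, only the extreme components of $\tilde{\mathsf s}$ survive, and they have $X=1$. Moving $\mathcal P_1$ across the pairing, (2.14) becomes

$$
R=\mathrm{vol}(S^{d-3})\,\frac{(-2)^{\ell'}(\Delta')_{\ell'}}{g\,(\sigma)_{\ell'}}\;[\tilde\sigma]_{\ell'}\;X(\mathcal P_1\mathcal P_2\,\mathsf s), \tag{B.2}
$$

where $X(\cdot)$ denotes the first entry.

The elements $\mathsf s$, $\mathsf m$, $\mathsf q$ are orthogonal for the bilinear form $X(\mathcal P_1\mathcal P_2\mathsf s)$, because $X(\mathsf m)=X(\mathsf q)=X(\Lambda\mathsf q)=0$. Their norms follow from $X(\Lambda\mathsf m)=2\ell'[\sigma]_1$ and $X(\Lambda^2\mathsf q)=4[\sigma]_2$. For the vector they are $1$ and $-[\sigma]_1$. For the tensor they are

$$
1,\qquad -\frac{4\sigma}{2\sigma+1}[\sigma]_1,\qquad \frac{\sigma^2}{4\sigma^2-1}[\sigma]_2 .
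$$

This gives (3.6).

Finally, by (2.7) the factor $[\tilde\sigma]_{\ell'}$ shifts $\tilde\sigma$ to $1$, which turns $\mathcal W$ into $\mathcal S$. Inserting $B_{\sigma+k,1}=\Gamma(\sigma+k)^3\Gamma(1-\sigma-k)$ and $\pi\,\mathrm{vol}(S^{d-3})=2\pi^{d/2}/\Gamma(\sigma)$ into (2.16) yields (3.5).
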